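\documentclass[10pt,reqno]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem*{thm*}{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{ex}[equation]{Example}
\newtheorem{chunk}[equation]{}
\newcommand{\T}{\mathsf{T}}
\newcommand{\Tc}{\mathsf{T}^{\mathrm{c}}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\cp}{\mathrm{c}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\sQ}{\mathsf{Q}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\y}{\mathsf{y}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\m}{\mathfrak{m}}
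\newcommand{\Spc}{\mathsf{Spc}}
\newcommand{\Spec}{\mathsf{Spec}}
\newcommand{\supp}{\mathsf{supp}}
\newcommand{\Loc}{\mathsf{Loc}}
\newcommand{\thick}{\mathsf{thick}}
\newcommand{\cone}{\mathsf{cone}}
\newcommand{\fmod}{\mathsf{mod}}
\newcommand{\Hom}{\mathrm{Hom}}

\title{Shift-primes and Balmer primes in monogenic tensor-triangulated categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bird, Williamson and Zvonareva embedded the Balmer spectrum of a monogenic tensor-triangulated category into its shift-spectrum, and asked whether the two spaces always coincide. We show that they do not, and give a sharp bound on the difference. Every shift-prime is the intersection of a connected set of Balmer primes lying in one fibre of Balmer's comparison map. Hence the two spectra agree for all commutative rings and for the stable homotopy category. On the other hand, every spectral space is the Balmer spectrum of a rational commutative dg algebra for which every non-empty connected set of primes intersects to a shift-prime. For commutative dg algebras over a field, we prove that the additional points occur only in characteristic zero, and are never kernels of irreducible rank functions.
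\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The thick subcategory theorems for finite spectra \cite{HS}, for perfect complexes over a commutative ring \cite{Neeman,Thomason}, and for modular representations of $p$-groups \cite{BCR} all concern tensor-triangulated categories which are generated by their unit. In such a \emph{monogenic} category $\T$, every thick subcategory of the compact objects $\Tc$ is a $\otimes$-ideal, and these are classified by the Balmer spectrum $\Spc(\Tc)$ \cite{Balmer05}. Monogenic categories are therefore the first test for any spectrum which is defined without a tensor product.

One such space is the \emph{shift-spectrum} $\Spc_\Sigma(\Tc)$ of Bird, Williamson and Zvonareva \cite{BWZ}. Its points, the \emph{shift-primes}, are the preimages in $\Tc$ of the maximal $\Sigma$-invariant Serre subcategories of the functor category $\fmod(\Tc)$. They include the kernels of the irreducible integral rank functions studied in \cite{CGMZ}, following \cite{CL}. It is proved in \cite[Theorem 4.18]{BWZ} that for monogenic $\T$ each Balmer prime is a shift-prime, which gives an embedding
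\[
\tau\colon \Spc(\Tc)\hookrightarrow\Spc_\Sigma(\Tc).
\]
Whether $\tau$ is always a homeomorphism is asked in \cite[Remark 4.19]{BWZ}. The cases settled there are those where the Balmer spectrum is a point, and derived categories of Dedekind domains \cite[Example 4.20, Proposition 6.7]{BWZ}.

In this paper we answer the question. Our first result complements the lower bound given by $\tau$ with an upper bound. We write $\rho$ for Balmer's comparison map from $\Spc(\Tc)$ to the homogeneous spectrum of the graded endomorphism ring of the unit.

\begin{thm*}[\ref{thm:bound}, \ref{cor:chains}, \ref{ex:classical}]
Let $\T$ be a monogenic rigidly-compactly generated tensor-triangulated category. Every shift-prime is the intersection of a non-empty connected set of Balmer primes contained in a single fibre of $\rho$. In particular, $\tau$ is a homeomorphism for the derived category of any commutative ring, for the stable homotopy category, and for the stable module category of a finite $p$-group.
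\end{thm*}

The answer in general is nevertheless negative, and the upper bound is attained.

\begin{thm*}[\ref{thm:sharp}, \ref{cor:spectral}]
Let $S\to R$ be a homomorphism of commutative $\Q$-algebras. There is a commutative dg $S$-algebra $A$ with $\Spc(\D(A)^\cp)\cong\Spec(R)$ whose shift-primes are exactly the intersections of the non-empty connected subsets of the fibres of $\Spec(R)\to\Spec(S)$.

Consequently, every spectral space is the Balmer spectrum of a monogenic category in which every non-empty connected set of Balmer primes intersects to a shift-prime. If the space is irreducible, then every proper thick subcategory of compact objects is a shift-prime.
\end{thm*}

The algebra $A$ is a nilpotent thickening of $R$ whose differential is a multiple of the de Rham differential. Every function on $\Spec(R)$ still cuts out the support of a compact object, but only those which are constant along the fibres lift to cohomology classes. A small counterexample is the free graded-commutative algebra
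\[
\Q[x,y,z]\otimes\Lambda(\xi),\qquad |x|=|y|=|z|=0,\quad |\xi|=1,\qquad \partial y=x\xi,\quad \partial x=\partial z=\partial\xi=0,
\]
see Example \ref{ex:small}.

The construction uses characteristic zero, and it uses a module of infinite rank. Our last result explains why both features appear.

\begin{thm*}[\ref{thm:cdga}, \ref{cor:dichotomy}]
Let $A$ be a commutative dg algebra over a field $k$, and let $\sP$ be a shift-prime of $\D(A)^\cp$. If $k$ has positive characteristic, or if $\sP$ is the kernel of an irreducible rank function, then $\sP$ is a Balmer prime. Thus $\tau$ is a homeomorphism for all commutative dg $k$-algebras if and only if $k$ has positive characteristic.
\end{thm*}

No boundedness or finiteness is assumed of $A$, so in characteristic zero this covers all $\mathbb{E}_\infty$-algebras. In positive characteristic it covers only the strictly commutative ones; we do not decide whether $\tau$ is a homeomorphism for every monogenic category of positive characteristic.

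\section{Background material}

Throughout, $\T$ is a rigidly-compactly generated tensor-triangulated category which is generated by its unit $\one$. We write $Da$ for the dual of a compact object $a$, and $H^*X=\Hom^*_\T(\one,X)$. The functor $H^*$ detects zero objects.

\subsection{Monogenic categories}

\begin{chunk}\label{bg:balmer}
Every localising subcategory of $\T$ is a $\otimes$-ideal, and every thick subcategory of $\Tc$ is a radical $\otimes$-ideal which is closed under duals. The space $\Spc(\Tc)$ is spectral, and its quasi-compact open subsets are the complements of the sets $\supp(a)=\{\sQ: a\notin\sQ\}$. If a thick subcategory $\mathsf{L}$ is disjoint from a $\otimes$-multiplicative family of objects, then some Balmer prime containing $\mathsf{L}$ is disjoint from that family \cite[Lemma 2.2]{Balmer05}. The comparison map $\rho$ sends $\sQ$ to the prime ideal of $H^*\one$ whose homogeneous elements are those $r$ with $\cone(r)\notin\sQ$ \cite[Theorem 5.3]{Balmer10}.
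\end{chunk}

\begin{chunk}\label{bg:idempotents}
Each $a\in\Tc$ gives an idempotent triangle $e_a\to\one\to f_a$, see \cite{Rickard,BF}. We have
\[
X\in\Loc(a)\iff f_a\otimes X=0,\qquad a\otimes X=0\iff e_a\otimes X=0.
\]
Thus an object of $\Loc(a)$ which is annihilated by $a$ is zero. Moreover $e_a\otimes e_b\cong e_{a\otimes b}$ and $\Loc(a)\cap\Tc=\thick(a)$.

Let $g\colon a\to\Sigma^da$ have cone $c$ and mapping telescope $a[g^{-1}]$. The cone of $a\to a[g^{-1}]$ lies in $\Loc(c)$. So if $c\otimes a[g^{-1}]=0$, then this map identifies with $a\to f_c\otimes a$. This condition holds when $a=\one$, since then $g^2\otimes c=0$.
\end{chunk}

\subsection{Definable subcategories and shift-primes}

\begin{chunk}\label{bg:definable}
Let $\y$ be the restricted Yoneda functor. Following \cite{Krause}, a functor on $\T$ is \emph{coherent} if it has the form $\Hom(F,\y-)$ with $F\in\fmod(\Tc)$. Coherent functors are closed under kernels and cokernels, and include $H^n(a\otimes-)$ for $a\in\Tc$. A subcategory of $\T$ is \emph{definable} if it is the common zero locus of a set of coherent functors. Definable subcategories are closed under summands and sequential homotopy colimits, and each non-zero one contains an indecomposable pure injective object. They correspond, reversing inclusions, to the Serre subcategories of $\fmod(\Tc)$. See also \cite[\S2.3]{BWZ}.
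\end{chunk}

\begin{chunk}\label{bg:shift}
A non-zero $\Sigma$-invariant definable subcategory is \emph{simple} if it is minimal among such. The simple ones correspond to the maximal proper $\Sigma$-invariant Serre subcategories. Every non-zero $\Sigma$-invariant definable subcategory contains a simple one, by \cite[Proposition 3.18]{BWZ}.

Let $\cD$ be simple, with corresponding Serre subcategory $\cB$. Its \emph{shift-prime} is $\sP=\y^{-1}\cB$, which consists of the compact objects $c$ with $\Hom^*_\T(c,\cD)=0$, or equivalently with $c\otimes\cD=0$. The objects annihilated by $c$ form a $\Sigma$-invariant definable subcategory. By simplicity, therefore,
\[
\sP=\{c\in\Tc: c\otimes X=0\}\quad\text{for every non-zero }X\in\cD.
\]
The kernels of irreducible integral rank functions are the shift-primes $\y^{-1}\cB$ for which $\fmod(\Tc)/\cB$ is a length category; see \cite[Theorem 4.3]{CGMZ} and \cite[Lemma 3.22]{BWZ}. This is all that we use about rank functions.
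\end{chunk}

\subsection{Commutative dg algebras}

A \emph{cdga} is a $\mathbb{Z}$-graded dg algebra, with differential $\partial$ of degree $1$, which is graded-commutative and in which odd elements square to zero. Its derived category is monogenic. Tensor products in derived categories are derived.

\begin{lem}\label{lem:nil}
Let $\n$ be a nilpotent dg ideal of a cdga $A$. Then $A\in\Loc(A/\n)$ in $\D(A)$. In particular, $A/\n\otimes-$ detects zero objects.
\end{lem}

\begin{proof}
The powers of $\n$ give a finite filtration of $A$. Its subquotients are dg $A/\n$-modules, and so lie in $\Loc(A/\n)$.
\end{proof}

\section{Shift-primes as intersections of Balmer primes}

In this section we prove the upper bound. We fix a simple $\Sigma$-invariant definable subcategory $\cD$ with shift-prime $\sP$. The idea is to record, alongside the compact objects which annihilate $\cD$, those on whose support $\cD$ is concentrated.

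\begin{defn}\label{defn:F}
Set
\[
\cF=\{a\in\Tc:\cD\subseteq\Loc(a)\},\qquad Z(\cD)=\{\sQ\in\Spc(\Tc):\sP\subseteq\sQ\text{ and }\sQ\cap\cF=\varnothing\}.
\]
\end{defn}

\begin{lem}\label{lem:F}
Let $a,c\in\Tc$.
\begin{enumerate}
\item The family $\cF$ contains $\one$ and is closed under $\otimes$. If $a\in\cF$ and $a\in\Loc(c)$, then $c\in\cF$.
\item If $a\in\cF$ and $a\otimes c\in\sP$, then $c\in\sP$. In particular $\cF\cap\sP=\varnothing$.
\item If $f_c\otimes X\in\cD$ for all $X\in\cD$, then $c\in\sP\cup\cF$.
\item For every homogeneous $r\in H^*\one$ we have $\cone(r)\in\sP\cup\cF$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (1) follows from (\ref{bg:idempotents}). In (2), for $X\in\cD$ the object $c\otimes X$ lies in $\Loc(a)$ and is annihilated by $a$, so it vanishes. In (3), suppose that $c\notin\sP$. By (\ref{bg:shift}), $c$ annihilates no non-zero object of $\cD$. It annihilates $f_c\otimes X$, so $f_c\otimes X=0$ for all $X\in\cD$, which means that $c\in\cF$. Finally, if $c=\cone(r)$, then $f_c\otimes X$ is a homotopy colimit of shifts of $X$, so (3) applies.
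\end{proof}

\begin{thm}\label{thm:bound}
The set $Z=Z(\cD)$ is non-empty, connected, and contained in one fibre of $\rho$, and
\[
\sP=\bigcap_{\sQ\in Z}\sQ.
\]
\end{thm}

\begin{proof}
Let $c\notin\sP$. Since $\sP$ is radical, Lemma \ref{lem:F} shows that $\{a\otimes c^{\otimes n}:a\in\cF,\ n\geq0\}$ is a multiplicative family disjoint from $\sP$. By (\ref{bg:balmer}) there is a $\sQ\in Z$ with $c\notin\sQ$. This proves the formula, and taking $c=\one$ shows that $Z\neq\varnothing$. By Lemma \ref{lem:F}(4), each $\cone(r)$ belongs either to all the primes in $Z$ or to none. Hence $\rho$ is constant on $Z$.

For connectedness we use a Mayer--Vietoris argument in the style of \cite{Rickard}. Suppose that $Z=Z_1\sqcup Z_2$ with both parts non-empty and open in $Z$. As an intersection of constructible subsets of a spectral space, $Z$ is quasi-compact, and hence so are $Z_1$ and $Z_2$. Therefore $Z_i=Z\cap\supp(b_i)$ for some $b_1,b_2\in\Tc$. The formula for $\sP$ gives $b_1,b_2\notin\sP$ and $b_1\otimes b_2\in\sP$. No prime in $Z$ contains both $b_1$ and $b_2$, so by (\ref{bg:balmer}) the thick subcategory generated by $\sP$, $b_1$ and $b_2$ contains some $a\in\cF$.

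Choose an indecomposable $X\in\cD$, and write $e_i,f_i$ for the idempotents of $b_i$. Then $e_1\otimes e_2\otimes X=0$, as $b_1\otimes b_2\in\sP$. Also $f_1\otimes f_2\otimes X=0$, since this object lies in $\Loc(a)$ and is annihilated by $a$. So both maps in
\[
e_1\otimes X\to e_1\otimes f_2\otimes X\to f_2\otimes X
\]
are isomorphisms. Their composite factors through $X$, and $e_1\otimes X\neq0$ because $b_1\notin\sP$. As $X$ is indecomposable, we obtain $X\cong f_2\otimes X$. Then $b_2\otimes X=0$, contradicting $b_2\notin\sP$.
\end{proof}

\begin{cor}\label{cor:chains}
If each connected component of each fibre of $\rho$ is totally ordered by inclusion, then $\tau$ is a homeomorphism. In particular, this holds if $\rho$ is injective.
\end{cor}

\begin{proof}
The intersection of a non-empty chain of primes is prime, so the embedding $\tau$ is surjective.
\end{proof}

\begin{ex}\label{ex:classical}
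Corollary \ref{cor:chains} applies to the following categories.
\begin{enumerate}
\item The derived category of any commutative ring $R$. Here $\rho$ is bijective by \cite[Theorem 3.15]{Thomason}, so $\Spc_\Sigma(\D(R)^\cp)\cong\Spec(R)$.
\item The stable homotopy category, where the fibres of $\rho$ are chains; see \cite{HS} and \cite[Corollary 9.5]{Balmer10}.
\item The stable module category of a finite $p$-group $G$ over a field $k$ of characteristic $p$, where $H^*(G,k)$ already separates the primes \cite{BCR}.
\item Modules over a rational $\mathbb{E}_\infty$-ring with noetherian homotopy ring, where $\rho$ is bijective by \cite[Theorem 1.4]{Mathew}.
\end{enumerate}
\end{ex}

\section{De Rham thickenings}

We now show that Theorem \ref{thm:bound} is sharp. Throughout this section, $S\to R$ is a homomorphism of commutative $\Q$-algebras.

\subsection{The thickening and its Balmer spectrum}

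\begin{chunk}\label{ch:thickening}
Let $d\colon R\to\Omega_{R/S}$ be the universal derivation. Regard $R\oplus\Omega_{R/S}$ as a square-zero extension of $R$, with $\Omega_{R/S}$ in degree $1$. With $x$ and $z$ of degree $0$, define
\[
E(R)=(R\oplus\Omega_{R/S})[x]/(x^2),\qquad A=E(R)[z]/(z^3).
\]
The differential is given by $\partial r=x\,dr$ for $r\in R$, and it vanishes on $x$, $z$ and $\Omega_{R/S}$. These are cdgas over $S$, functorial in $R$. (The algebra $E(R)$ is a truncation of the familiar Rees construction for the Hodge filtration of the de Rham complex.) The ideal $(x,\Omega_{R/S})$ of $E(R)$ consists of cocycles and has cube zero. The projections from $E(R)$ and $A$ to $R$ are maps of cdgas with nilpotent kernel.
\end{chunk}

\begin{chunk}\label{ch:koszul}
For each finitely generated ideal $I\subseteq R$, choose generators $r_1,\dots,r_n$. Let $K_I$ be the cdga obtained from $E(R)$ by adjoining exterior variables $u,u_1,\dots,u_n$ of degree $-1$ with
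\[
\partial u=x,\qquad \partial u_i=r_i-u\,dr_i.
\]
This is legitimate since $\partial(r_i-u\,dr_i)=x\,dr_i-x\,dr_i=0$. As a dg $E(R)$-module, $K_I$ is semifree of finite rank. So $a_I=K_I\otimes_{E(R)}A$ is compact in $\D(A)$. The complex $R\otimes_Aa_I$ is the sum of two shifted copies of the Koszul complex on $r_1,\dots,r_n$, and has support $V(I)$.
\end{chunk}

\begin{prop}\label{prop:balmer}
The map
\[
\varphi\colon\Spec(R)\to\Spc(\D(A)^\cp),\qquad \varphi(\q)=\{c: k(\q)\otimes_Ac=0\},
\]
is a homeomorphism over $\Spec(S)$. Each compact object generates the same thick subcategory as some $a_I$.
\end{prop}

\begin{proof}
For compact $c$, the set $\varphi^{-1}\supp(c)$ is the support of the perfect complex $R\otimes_Ac$. It is therefore of the form $V(I)$ with $I$ finitely generated, and all such sets occur by (\ref{ch:koszul}).

Suppose that $\varphi^{-1}\supp(b)\subseteq\varphi^{-1}\supp(c)$. By \cite[Theorem 3.15]{Thomason}, $R\otimes_Ab$ lies in the thick subcategory generated by $R\otimes_Ac$. It follows that $R\otimes_A(f_c\otimes b)=0$. By Lemma \ref{lem:nil} we get $f_c\otimes b=0$, so $b\in\thick(c)$. This proves the last assertion. It also shows that $\varphi^{-1}$ is an isomorphism between the lattices of quasi-compact open subsets. As both spaces are spectral, $\varphi$ is a homeomorphism. Finally, for $s\in S$ we have $\cone(s)\notin\varphi(\q)$ exactly when the image of $s$ lies in $\q$.
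\end{proof}

\subsection{Constructing shift-primes}

We first replace a connected set of primes by a ring whose constants form a field. This is the step which needs characteristic zero.

\begin{lem}\label{lem:ring}
Let $Z$ be a non-empty connected subset of a fibre of $\Spec(R)\to\Spec(S)$. There is a commutative $R$-algebra $R'$ such that:
\begin{enumerate}
\item a finitely generated ideal $I\subseteq R$ satisfies $IR'=R'$ if and only if $V(I)\cap Z=\varnothing$;
\item the kernel $C$ of $d\colon R'\to\Omega_{R'/S}$ is a field.
\end{enumerate}
\end{lem}

\begin{proof}
We use a variant of the Nagata ring $R(t)$. Let $R'\subseteq\prod_{\q\in Z}k(\q)(t)$ be the subring of fractions $g/h$, where $g,h\in R[t]$ and $h$ has non-zero image in each $k(\q)[t]$. If $I=(r_1,\dots,r_n)$ and $V(I)\cap Z=\varnothing$, then $\sum_i r_it^i$ is a unit of $R'$. If $\q\in V(I)\cap Z$, then the projection to $k(\q)(t)$ kills $IR'$. This proves (1).

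The ring $R'$ is non-zero and reduced. The zero locus in $Z$ of an element $g/h$ is closed, being cut out by the coefficients of $g$. Since $Z$ is connected, $R'$ has no idempotents other than $0$ and $1$. Moreover, $R'$ is an algebra over the residue field $k$ of the prime of $S$ below $Z$, and $\Omega_{R'/S}=\Omega_{R'/k}$.

Let $r\in C$. K\"ahler differentials commute with filtered colimits, so $dr=0$ already in $\Omega_{R_1/k}$ for some finitely generated $k$-subalgebra $R_1\subseteq R'$ containing $r$. Being reduced and noetherian, $R_1$ embeds in a finite product of fields $L_i$, and $dr=0$ in each $\Omega_{L_i/k}$. As $k$ has characteristic zero, the image of $r$ in each $L_i$ is algebraic over $k$. So $k[r]\subseteq C$ is a reduced finite-dimensional $k$-algebra without non-trivial idempotents, that is, a field. This proves (2).
\end{proof}

For $Y\in\D(A)$, the unit map $A\to a_I$ induces a natural map
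\[
\eta_I\colon H^*Y\to H^*(a_I\otimes Y).
\]
The purpose of the variable $z$ is to express the smallness of its kernel by a definable condition.

\begin{prop}\label{prop:module}
For $Z$ as in Lemma \ref{lem:ring}, there is a non-zero $X\in\D(A)$ such that, for every finitely generated ideal $I\subseteq R$:
\begin{enumerate}
\item if $V(I)\cap Z=\varnothing$, then $a_I\otimes X=0$;
\item if $V(I)\cap Z\neq\varnothing$, then the kernel of $\eta_I$ on $H^*X$ is contained in $zH^*X$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $B=E(R')$ and $\n=(x,\Omega_{R'/S})\subseteq B$. The cocycles of $B$ are $C\oplus\n$. So $H^*B=C\oplus\m$, where $\m$ is the ideal of classes of elements of $\n$.

Choose an infinite cardinal $\kappa\geq\dim_\Q B$, and a graded $\Q$-vector space $W$ which has dimension $\kappa$ in every degree. Let $X=B\otimes_\Q W$ be the free dg $B$-module on $W$, so that $H^*X=H^*B\otimes W\neq0$. Each homogeneous component of $\n X=\n\otimes W$ has dimension at most $\kappa$. We may therefore choose a linear surjection $W\to\n X$ of degree zero, and extend it to a $B$-linear map $\zeta\colon X\to X$. This is a chain map, because $\n X$ consists of cocycles. It satisfies $\zeta^3=0$, because $\n^3=0$. Letting $E(R)$ act through $B$ and letting $z$ act as $\zeta$ makes $X$ a dg $A$-module, with
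\[
zH^*X=\m\otimes W.
\]

Put $B_I=K_I\otimes_{E(R)}B$. The complex underlying $a_I\otimes X$ is $K_I\otimes_{E(R)}X=B_I\otimes_\Q W$, and $\eta_I$ is obtained by tensoring the ring homomorphism $H^*B\to H^*B_I$ with $W$.

If $V(I)\cap Z=\varnothing$, then $IR'=R'$, so $R'\otimes_BB_I$ is acyclic. By Lemma \ref{lem:nil} so is $B_I$, which gives (1). Otherwise $R'/IR'\neq0$. Sending $\n$ and the variables $u,u_i$ to zero defines a map of cdgas $B_I\to R'/IR'$. The composite
\[
C\oplus\m=H^*B\to H^*B_I\to R'/IR'
\]
kills $\m$, and is injective on $C$ since $C$ is a field. So the kernel of the first map lies in $\m$, which gives (2).
\end{proof}

\begin{thm}\label{thm:sharp}
The shift-primes of $\D(A)^\cp$ are exactly the subcategories $\bigcap_{\q\in Z}\varphi(\q)$, where $Z$ is a non-empty connected subset of a fibre of $\Spec(R)\to\Spec(S)$.
\end{thm}

\begin{proof}
Each fibre of $\rho$ lies over a single prime of $S$. So every shift-prime has this form, by Theorem \ref{thm:bound} and Proposition \ref{prop:balmer}.

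Conversely, given $Z$, let $\mathcal{C}$ be the class of objects of $\D(A)$ satisfying conditions (1) and (2) of Proposition \ref{prop:module} for all $I$. Condition (1) is the vanishing of the functors $H^n(a_I\otimes-)$. Condition (2) is the vanishing, for all $n$, of the image of the natural map
\[
\ker\big(H^n(-)\to H^n(a_I\otimes-)\big)\longrightarrow H^n(-)/zH^n(-).
\]
All these functors are coherent by (\ref{bg:definable}). Thus $\mathcal{C}$ is definable and $\Sigma$-invariant, and it is non-zero by Proposition \ref{prop:module}. By (\ref{bg:shift}) it contains a simple $\Sigma$-invariant definable subcategory $\cD$. Let $\sP$ be its shift-prime, and take a non-zero $Y\in\cD$.

If $V(I)\cap Z=\varnothing$, then $a_I\in\sP$ by (1). Suppose that $V(I)\cap Z\neq\varnothing$ and $a_I\in\sP$. Then $\eta_I$ vanishes on $H^*Y$, so (2) gives
\[
H^*Y=zH^*Y=z^3H^*Y=0,
\]
a contradiction. Hence $\sP$ and $\bigcap_{\q\in Z}\varphi(\q)$ contain the same objects $a_I$. By Proposition \ref{prop:balmer} they are equal.
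\end{proof}

\begin{cor}\label{cor:spectral}
Let $V$ be a spectral space and $k$ a field of characteristic zero. There are cdgas $R$ and $A$ over $k$, both with Balmer spectrum $V$, such that:
\begin{enumerate}
\item the shift-primes of $\D(R)^\cp$ are the Balmer primes;
\item the shift-primes of $\D(A)^\cp$ are the intersections of the non-empty connected sets of Balmer primes.
\end{enumerate}
If $V$ is irreducible, then every proper thick subcategory of $\D(A)^\cp$ is a shift-prime.
\end{cor}

\begin{proof}
By Hochster's theorem, $V\cong\Spec(R)$ for a commutative $k$-algebra $R$; see \cite{Hochster} or \cite{Schroeer}. Apply Example \ref{ex:classical}(1), and Theorem \ref{thm:sharp} with $S=k$. A proper thick subcategory is the intersection of the primes containing it, and these form a non-empty set closed under generalisation. If $V$ is irreducible, this set contains the generic point, and so is connected.
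\end{proof}

\begin{ex}
Take $S=\Q$ and $R=\Q[y]$. The categories $\D(R)^\cp$ and $\D(A)^\cp$ have isomorphic lattices of thick subcategories. The shift-spectrum of the first is countable, while that of the second has one point for each set of maximal ideals of $R$. So the shift-spectrum is not determined by the lattice of thick subcategories, even for monogenic categories. If we instead take for $R$ the semilocalisation of $\Q[y]$ at $(y)$ and $(y-1)$, then $\D(A)^\cp$ has three Balmer primes and four shift-primes.
\end{ex}

\begin{ex}\label{ex:small}
Let $\widetilde{A}=\Q[x,y,z]\otimes\Lambda(\xi)$ be the cdga from the introduction. Identifying $\xi$ with $dy$, the quotient $\widetilde{A}/(x^2,z^3)$ is the algebra $A$ associated to $\Q\to\Q[y]$. For $\lambda=0,1$, form a compact $\widetilde{A}$-module $a_\lambda$ by adjoining exterior variables $u_\lambda,v_\lambda$ with $\partial u_\lambda=x$ and $\partial v_\lambda=y-\lambda-u_\lambda\xi$. In the cdga $a_0\otimes a_1$ the boundary
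\[
\partial(v_0-v_1)=1-(u_0-u_1)\xi
\]
is a unit, so $a_0\otimes a_1=0$ in $\D(\widetilde{A})$.

Consider the objects $Y$ with $z^3H^*Y=0$ for which both maps $H^*Y\to H^*(a_\lambda\otimes Y)$ have kernel inside $zH^*Y$. They form a $\Sigma$-invariant definable subcategory, which contains the module of Proposition \ref{prop:module} for $Z=\Spec(\Q[y])$. As in the proof of Theorem \ref{thm:sharp}, we obtain a shift-prime containing neither $a_0$ nor $a_1$. It is not a Balmer prime.
\end{ex}

\section{Positive characteristic and rank functions}

In this section we give two conditions which force a shift-prime of a cdga to be a Balmer prime. We return to the notation $\cD$, $\cB$, $\sP$ and $\cF$ of (\ref{bg:shift}) and Definition \ref{defn:F}. The plan is to extend Lemma \ref{lem:F}(4) to self-maps of objects other than $\one$. Cutting down supports by successive self-maps is an idea from chromatic homotopy theory \cite{HS}, which was brought to tensor-triangular geometry by Sanders \cite{Sanders}.

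\subsection{Self-maps}

The following consequence of Fitting's lemma holds in any monogenic category.

\begin{lem}\label{lem:fitting}
Suppose that $\fmod(\Tc)/\cB$ is a length category. Let $a\in\cF$, and let $g\colon a\to\Sigma^da$ be a map whose cone $c$ satisfies $c\otimes a[g^{-1}]=0$. Then $c\in\sP\cup\cF$.
\end{lem}

\begin{proof}
Let $X\in\cD$. By Lemma \ref{lem:F}(3) it suffices to show that $W=f_c\otimes X$ is a summand of $X$.

In $\fmod(\Tc)/\cB$, the images $M_n\subseteq\y Da$ of the iterates of $Dg$ form a descending chain, so $M_n=M_{n+1}$ for some $n$. The epimorphism $\Sigma^{-d}M_n\to M_n$ induced by $Dg$ is then an isomorphism, as both sides have the same length. The functor $\Hom^*(-,\y X)$ is exact on $\fmod(\Tc)$ and kills $\cB$. Applying it, we see that $g$ is bijective on $H^*(a\otimes X)/\ker(g^n)$. Hence
\[
H^*(a\otimes X)\to H^*(a[g^{-1}]\otimes X)
\]
is surjective with kernel $\ker(g^n)$. By (\ref{bg:idempotents}), the fibre of $a\otimes X\to a[g^{-1}]\otimes X$ is $V=a\otimes e_c\otimes X$. So $g^n$ is zero on $H^*V$, and the homotopy limit of the tower obtained by iterating $g$ on $V$ vanishes.

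On the other hand, $\Hom^*_\T(W,c\otimes e_c\otimes X)=0$ because $Dc\otimes W=0$. Thus $g$ acts bijectively on $\Hom^*_\T(W,V)$, and the Milnor sequence for the homotopy limit gives
\[
0=\Hom^*_\T(W,V)=\Hom^*_\T(Da\otimes W,e_c\otimes X).
\]
Since $a\in\cF$, we have $W\cong e_a\otimes W\in\Loc(Da\otimes W)$. Therefore $\Hom^*_\T(W,e_c\otimes X)=0$, and the triangle $e_c\otimes X\to X\to W$ splits.
\end{proof}

\subsection{The universal cell complex}

\begin{chunk}\label{ch:universal}
Let $A$ be a cdga over a field $k$, and let $b$ be a semifree dg $A$-module of finite rank. Thus $b$ has a homogeneous basis $v_1,\dots,v_m$ with $\partial v_j=\sum_{i<j}v_i\delta_{ij}$, and the equation $\partial^2=0$ reads
\[
\partial\delta_{ij}=-(-1)^{|v_i|}\sum_{i<l<j}\delta_{il}\delta_{lj}.
\]
Let $U$ be the free graded-commutative $k$-algebra on symbols $\delta_{ij}$ of the same degrees, with the derivation $\partial$ given by this formula. In matrix form it says $\partial\delta=-\epsilon\delta^2$ for a diagonal sign matrix $\epsilon$, and the Leibniz rule gives $\partial(\delta^2)=-\epsilon\delta^3+\epsilon\delta^3=0$. So $U$ is a cdga. There is a map $U\to A$ along which $b$ is extended from an evident semifree $U$-module, which we also call $b$.

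Give $\delta_{ij}$ \emph{weight} $j-i>0$, and give $v_j$ weight $j$. The differentials preserve weight. From now on, \emph{homogeneous} refers to both degree and weight.
\end{chunk}

\begin{chunk}\label{ch:stable}
Write $U=O\otimes\Lambda(\theta_\alpha)$, where $O$ is the polynomial ring on the even generators and the $\theta_\alpha$ are the odd generators. Since the differential of each generator is quadratic, we have
\[
\partial g=\sum_\alpha\theta_\alpha\,\partial_\alpha g\quad(g\in O),\qquad\qquad \partial\theta_\alpha=q_\alpha+r_\alpha.
\]
Here the $\partial_\alpha$ are derivations of $O$ which strictly lower weight, $q_\alpha\in O$, and $r_\alpha$ is a $k$-linear combination of products of two odd generators, each of smaller weight than $\theta_\alpha$.

Call a homogeneous ideal $J\subseteq O$ \emph{stable} if $\partial_\alpha J\subseteq J$ for all $\alpha$. Then $U_J=U/JU$ is a cdga. Call a homogeneous $g\in O$ \emph{invariant modulo $J$} if $\partial_\alpha g\in J$ for all $\alpha$. In this case $g$ is a cocycle of $U_J$, and $J+(g)$ is stable.
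\end{chunk}

\begin{lem}\label{lem:perfect}
Let $J$ be a stable ideal.
\begin{enumerate}
\item The module $U_J$ is compact in $\D(U)$.
\item Let $g$ be invariant modulo $J$, and let $c$ be the cone of multiplication by $g$ on $U_J$. Then $c\in\Loc(U_{J+(g)})$ and $c\otimes U_J[g^{-1}]=0$ in $\D(U)$.
\end{enumerate}
\end{lem}

\begin{proof}
Every finitely generated weight-graded dg $U$-module is a quotient of one whose underlying graded module is free of finite rank: take a summand $Uv\oplus U\partial v$ for each homogeneous generator. The underlying algebra of $U$ is noetherian, and $U_J=U\otimes_OO/J$ has finite projective dimension over it by Hilbert's syzygy theorem. Finitely generated weight-graded projective modules are free, as the generators of $U$ have positive weight. So there is an exact sequence of weight-graded dg modules
\[
0\to F_n\to\dots\to F_0\to U_J\to0
\]
in which the underlying graded module of each $F_i$ is free of finite rank. The basis elements of weight at most $w$ generate a dg submodule of $F_i$. The subquotients of the resulting finite filtration have the form $U\otimes_kL$, with $L$ a finite-dimensional complex of vector spaces. Hence each $F_i$ is semifree of finite rank. This proves (1).

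For (2), the cone $c$ is an extension of shifts of the kernel and cokernel of $g$. These are dg $U_{J+(g)}$-modules, so $c\in\Loc(U_{J+(g)})$. It remains to see that $U_{J+(g)}\otimes U_J[g^{-1}]=0$. Take a resolution $F_\bullet$ of $U_{J+(g)}$ as above. The derived tensor product is the totalisation of the finite complex of dg modules $F_\bullet\otimes_UU_J[g^{-1}]$. This complex is exact: its homology consists of Tor groups over the underlying algebra of $U$, on which $g$ acts both as zero and invertibly. So the totalisation is acyclic.
\end{proof}

\subsection{Primality}

\begin{thm}\label{thm:cdga}
Let $A$ be a cdga over a field $k$, and let $\sP$ be a shift-prime of $\D(A)^\cp$. Suppose that $k$ has characteristic $p>0$, or that $\sP$ is the kernel of an irreducible rank function. Then $\sP$ is a Balmer prime.
\end{thm}

\begin{proof}
Choose $\cD$ with shift-prime $\sP$. In the second case, choose it so that $\fmod(\D(A)^\cp)/\cB$ is a length category. We show that every compact object $b$ lies in $\sP\cup\cF$. This suffices, since then the complement of $\sP$ is the multiplicative family $\cF$.

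Replacing $b$ by $b\oplus\Sigma b$, we may assume that it is semifree of finite rank. Let $U$ be as in (\ref{ch:universal}). We view objects of $\D(U)$ in $\D(A)$ by extension of scalars, which preserves coproducts, tensor products and compact objects. Fix a non-zero $X\in\cD$. As $O$ is noetherian and $U\in\cF$, there is a stable ideal $J$ which is maximal subject to $U_J\in\cF$.

\smallskip
\emph{Step 1: if $g\notin J$ is invariant modulo $J$, then $U_J\otimes X\cong U_J[g^{-1}]\otimes X$.}

Let $c$ be the cone of $g$ on $U_J$. We first check that $c\in\sP\cup\cF$. For a rank function, this follows from Lemmas \ref{lem:fitting} and \ref{lem:perfect}. In characteristic $p$, the element $g^p$ is a cocycle of $U$, so its cone $c'$ on $U$ lies in $\sP\cup\cF$ by Lemma \ref{lem:F}(4). If $c'\in\sP$, then $g^p$, and hence $g$, is invertible on $U_J\otimes X$, so $c\in\sP$. If $c'\in\cF$, then $c'\otimes U_J\in\cF$. This object is the cone of $g^p$ on $U_J$, so it lies in $\thick(c)$, and thus $c\in\cF$.

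If $c\in\cF$, then $U_{J+(g)}\in\cF$ by Lemma \ref{lem:perfect}(2), contrary to the maximality of $J$. So $c\in\sP$, which is the claim.

\smallskip
\emph{Step 2: each $q_\alpha$ lies in $J$.}

If not, choose $\theta_\alpha$ of least weight with $q_\alpha\notin J$. In $U_J$, the element $\partial r_\alpha$ is then cubic in the odd generators, whereas $\partial q_\alpha$ is linear in them. Their sum is $\partial^2\theta_\alpha=0$, so $q_\alpha$ is invariant modulo $J$. As $r_\alpha$ is nilpotent, the boundary $\partial\theta_\alpha$ is a unit of $U_J[q_\alpha^{-1}]$, and this cdga is therefore acyclic. By Step 1 we get $U_J\in\sP$, which contradicts $U_J\in\cF$.

It follows that the odd generators generate a nilpotent dg ideal $\n\subseteq U_J$, with $\partial\n\subseteq\n^2$. The quotient is $O/J$ with zero differential. Put $\bar b=b\otimes_UO/J$, and let $J'\supseteq J$ be the annihilator in $O$ of the finitely generated module $H^*\bar b$.

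\smallskip
\emph{Step 3: the ideal $J'$ is stable.}

It is homogeneous, as $b$ is weight-graded. The module $\n/\n^2$ is free over $O/J$ on the $\theta_\alpha$, and has zero differential. So the connecting homomorphism of
\[
0\to b\otimes_U\n/\n^2\to b\otimes_UU_J/\n^2\to\bar b\to0
\]
has components $\nabla_\alpha\colon H^*\bar b\to H^*\bar b$. The Leibniz rule gives $\nabla_\alpha(hg)=\nabla_\alpha(h)g\pm h\,\partial_\alpha g$ for homogeneous $h\in H^*\bar b$ and $g\in O$. Hence $g\in J'$ implies $\partial_\alpha g\in J'$.

\smallskip
\emph{Step 4: conclusion.}

Suppose first that $J'=J$, so that $H^*\bar b$ has full support over $O/J$. We use the graded form of Hopkins' theorem \cite[Theorem 3.2]{CI}: over a commutative noetherian ring concentrated in even degrees and with zero differential, an inclusion between the supports of perfect dg modules $M$ and $N$ implies $M\in\thick(N)$. It gives $O/J\in\thick(\bar b)$. By Lemma \ref{lem:nil}, in $\D(U)$ we have
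\[
U_J\in\Loc(O/J)\subseteq\Loc(\bar b)\subseteq\Loc(b),
\]
and so $b\in\cF$.

Otherwise, choose a homogeneous $g\in J'\setminus J$ of least weight. By Step 3, and since the $\partial_\alpha$ lower weight, $g$ is invariant modulo $J$. As $g$ annihilates $H^*\bar b$, we have $b\otimes(O/J)[g^{-1}]=0$. Lemma \ref{lem:nil} then gives $b\otimes U_J[g^{-1}]=0$. By Step 1 we obtain $b\otimes U_J\in\sP$, and so $b\in\sP$ by Lemma \ref{lem:F}(2).
\end{proof}

\begin{cor}\label{cor:dichotomy}
Let $k$ be a field.
\begin{enumerate}
\item The map $\tau$ is a homeomorphism for every cdga over $k$ if and only if $k$ has positive characteristic.
\item If $A$ is a cdga over $k$ and the Ziegler spectrum of $\D(A)$ satisfies the isolation condition of \cite[\S2.3]{BWZ}, then $\tau$ is a homeomorphism for $\D(A)$.
\end{enumerate}
\end{cor}

\begin{proof}
Part (1) follows from Theorem \ref{thm:cdga}, together with Theorem \ref{thm:sharp} applied to $k\to k[y]$ in characteristic zero. Under the isolation condition, every shift-prime is the kernel of an irreducible rank function \cite[Corollary 3.26]{BWZ}, so (2) also follows from Theorem \ref{thm:cdga}.
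\end{proof}

\begin{thebibliography}{99}

\bibitem{Balmer05} P.~Balmer. The spectrum of prime ideals in tensor triangulated categories. \emph{J. Reine Angew. Math.}, 588:149--168, 2005.

\bibitem{Balmer10} P.~Balmer. Spectra, spectra, spectra -- tensor triangular spectra versus Zariski spectra of endomorphism rings. \emph{Algebr. Geom. Topol.}, 10:1521--1563, 2010.

\bibitem{BF} P.~Balmer and G.~Favi. Generalized tensor idempotents and the telescope conjecture. \emph{Proc. Lond. Math. Soc.}, 102:1161--1185, 2011.

\bibitem{BCR} D.~J. Benson, J.~F. Carlson, and J.~Rickard. Thick subcategories of the stable module category. \emph{Fund. Math.}, 153:59--80, 1997.

\bibitem{BWZ} I.~Bird, J.~Williamson, and A.~Zvonareva. The shift-homological spectrum and parametrising kernels of rank functions. arXiv:2502.11939.

\bibitem{CI} J.~F. Carlson and S.~B. Iyengar. Thick subcategories of the bounded derived category of a finite group. \emph{Trans. Amer. Math. Soc.}, 367:2703--2717, 2015.

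\bibitem{CL} J.~Chuang and A.~Lazarev. Rank functions on triangulated categories. \emph{J. Reine Angew. Math.}, 781:127--164, 2021.

\bibitem{CGMZ} T.~Conde, M.~Gorsky, F.~Marks, and A.~Zvonareva. A functorial approach to rank functions on triangulated categories. arXiv:2209.00898.

\bibitem{Hochster} M.~Hochster. Prime ideal structure in commutative rings. \emph{Trans. Amer. Math. Soc.}, 142:43--60, 1969.

\bibitem{HS} M.~J. Hopkins and J.~H. Smith. Nilpotence and stable homotopy theory II. \emph{Ann. of Math.}, 148:1--49, 1998.

\bibitem{Krause} H.~Krause. Coherent functors in stable homotopy theory. \emph{Fund. Math.}, 173:33--56, 2002.

\bibitem{Mathew} A.~Mathew. Residue fields for a class of rational $\mathbf{E}_\infty$-rings and applications. \emph{J. Pure Appl. Algebra}, 221:707--748, 2017.

\bibitem{Neeman} A.~Neeman. The chromatic tower for $D(R)$. \emph{Topology}, 31:519--532, 1992.

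\bibitem{Rickard} J.~Rickard. Idempotent modules in the stable category. \emph{J. London Math. Soc.}, 56:149--170, 1997.

\bibitem{Sanders} B.~Sanders. Higher comparison maps for the spectrum of a tensor triangulated category. \emph{Adv. Math.}, 247:71--102, 2013.

\bibitem{Schroeer} S.~Schr\"oer. A simple proof for Hochster's theorem. Preprint, 2026.

\bibitem{Thomason} R.~W. Thomason. The classification of triangulated subcategories. \emph{Compositio Math.}, 105:1--27, 1997.

\end{thebibliography}

\end{document}
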